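\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Level}{\textsc{Level}}

\title{A Polynomial Time Denesting Algorithm for Radicals\\
and Related Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We give a deterministic polynomial-time algorithm that takes the
  minimal polynomial of an algebraic number over a number field and
  finds an expression for the number by radicals of minimum nesting
  depth, if any expression exists. Roots of unity are regarded as
  constants. The earlier algorithms for this problem construct the
  splitting field and take exponential time. We also solve the problem
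  when only square roots, or only $D$th roots, are allowed. The main
  step is a polynomial-time algorithm for the derived length of a
  solvable Galois group.
\end{abstract}

\section{Introduction}

To \emph{denest} a radical expression is to rewrite it with as few
levels of root signs as possible, as in Ramanujan's identity
\[
\sqrt[3]{\sqrt[3]{2}-1}=\sqrt[3]{1/9}-\sqrt[3]{2/9}+\sqrt[3]{4/9}.
\]
This is a basic problem of symbolic computation. Special cases were
treated by Borodin, Fagin, Hopcroft and Tompa~\cite{bfht} and by
Zippel~\cite{zippel}. The first general algorithm is due to
Landau~\cite{landau92}. It constructs the splitting field of the
minimal polynomial $f$ of the number and obtains an optimal expression
from the derived series of the Galois group. The algorithms of Horng
and Huang~\cite{hh} and of Bl\"omer~\cite{blomer} also work in the
splitting field. If $f$ has degree $n$, this field can have degree
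$2^{n-1}$ even for numbers built from square roots alone. So all these
algorithms take time exponential in the size of $f$. To our knowledge
it has remained open whether the minimum depth can be found faster.

If the depth is ignored, much more is known. Landau and
Miller~\cite{lm} decide in polynomial time whether $f$ is solvable by
radicals, and they produce a straight-line program for a root when it
is. The depth of that program need not be minimal.

\subsection{The results of this article}

The input is a number field $K$ and an algebraic number $\alpha$, given
by its minimal polynomial. Let $\mu_\infty$ be the group of all roots
of unity. We solve the following problems in deterministic polynomial
time, with no unproved hypothesis.
\begin{enumerate}
\item Find an expression for $\alpha$ by radicals of minimum nesting
  depth over $K(\mu_\infty)$, or decide that there is none
  (Theorem~\ref{thm-denest}). This is our main result.
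\item Do the same over $K$ itself with $D$th roots only, where $K$
  contains the $D$th roots of unity (Theorem~\ref{thm-denest}). The
  case $D=2$, which is denesting by square roots, needs no assumption
  on $K$.
\item Compute the derived length of the Galois group of a polynomial
  over $K$, and the orbits of each term of the derived series on the
  roots, when the group is solvable (Theorem~\ref{thm-dl} and
  Corollary~\ref{cor-orbits}).
\end{enumerate}

Expressions are straight-line programs, as in~\cite{lm}. In the first
result, constants from $K(\mu_\infty)$ are specified by their minimal
polynomials. They are not expanded as sums of roots of unity, because
such sums can be exponentially long, like the Gauss sum for $\sqrt p$.
If only elements of $K$ and roots of unity of polynomially bounded
order are allowed as constants, we come within one of the optimum over
$K(\mu_\infty)$ (Theorem~\ref{thm-explicit}).

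We do not compute the Galois group. Solvability~\cite{lm} and
nilpotence, treated by Arvind and Kurur~\cite{ak}, can be tested by
examining the steps of chains of subfields of $K(\alpha)$. The derived
length is more delicate. For $n=2^r\geq 4$, a Sylow $2$-subgroup of
$S_n$ has derived length $r$, and its subgroup of even permutations has
derived length $r-1$. Yet the two groups have the same orbits on tuples
of fewer than $n/2$ points, since every such tuple is fixed by a
transposition in the larger group.

Our algorithm therefore passes to auxiliary number fields, and then to
their auxiliary fields, and so on. To decide whether a term of the
derived series acts as an abelian group, it builds the centralizer of
that term one generator at a time. At each step there is an integer
$q\geq2$ such that the new generator has at most $q$ essentially
different candidates, and each candidate can be checked recursively in
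a field whose degree is smaller by a factor of at least $q$. This
balance keeps the recursion polynomial.

\subsection{Nested radicals and Galois theory}

We regard $\Qbar$ as a subfield of $\mathbb{C}$. An \emph{expression}
over a field $k\subseteq\Qbar$ is a finite acyclic circuit whose inputs
are constants from $k$ and whose gates are field operations and root
gates. A root gate of index $m$ outputs a specified $m$th root of its
input. The \emph{depth} is the largest number of root gates on a path.

Throughout, $\Gamma=\Gal(\Qbar/K)$. We treat three settings at once,
each given by a field $k$ and an integer $D$:
\begin{enumerate}
\item[(I)] $k=K(\mu_\infty)$ and $D=0$;
\item[(II)] $k=K$ and $D\geq2$, where $K$ contains a primitive $D$th
  root of unity;
\item[(III)] $k=K$ and $D=0$.
\end{enumerate}
Root gates must have index dividing $D$, which is no restriction when
$D=0$. Put $N_0=\Gal(\Qbar/k)$. Let $N_{j+1}$ be the closed subgroup
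generated by the commutators and the $D$th powers in $N_j$. Each $N_j$
is normal in $\Gamma$. Let $k_j$ be its fixed field.

The following description of depth is known; it underlies
\cite{landau92,hh,blomer}.

\begin{proposition}\label{prop-kummer}
  In settings (I) and (II), $\alpha$ has an expression over $k$ of
  depth at most $j$ if and only if $\alpha\in k_j$. In setting (III),
  the least $j$ with $\alpha\in k_j$ is the derived length of the
  Galois group of the minimal polynomial of $\alpha$ over $K$.
\end{proposition}
\begin{proof}
  The field $k_{j+1}$ is the compositum of the finite abelian
  extensions of $k_j$ of exponent dividing $D$. In settings (I) and
  (II), Kummer theory says that it is generated over $k_j$ by all $m$th
  roots of elements of $k_j$, for $m\mid D$. The first claim follows by
  induction on $j$. In setting (III), the images of the $N_j$ in the
  Galois group form its derived series. A normal subgroup fixes
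  $\alpha$ exactly when it fixes all conjugates of $\alpha$. \qed
\end{proof}

One may also count roots of unity as radicals $\sqrt[m]{1}$ and allow
only constants from $K$. The minimum depth is then either the depth in
setting (I) or one more. We do not determine which of the two it is.

\subsection{Presenting algebraic numbers and Galois actions}

An algebraic number is given by its minimal polynomial over $\Q$ and an
approximation that distinguishes it from the other roots. A number
field is given by a primitive element. The value of a root gate is
specified in the same way.

Groups act on the right. A \emph{$\Gamma$-set} is a finite set with a
continuous action of $\Gamma$. For a point $x$, we write $\Gamma_x$ for
its stabilizer and $K(x)$ for the fixed field of $\Gamma_x$.

Let $X$ be a transitive $\Gamma$-set with $n$ points. A
\emph{presentation} of $X$ consists of functions $b_1,\ldots,b_n$ from
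$X$ to the algebraic integers such that $b_i(x^g)=b_i(x)^g$ for all
$g\in\Gamma$, and such that the matrix $(b_i(x))_{i,x}$ is invertible.
For such equivariant functions, invertibility is equivalent to
$b_1(x),\ldots,b_n(x)$ being a $K$-basis of $K(x)$. The presentation is
given by listing the entries of the matrix. It has \emph{weight} at
most $w$ if all conjugates over $\Q$ of all entries have absolute value
at most $e^w$. Its size is then polynomial in $n$, $w$ and $[K:\Q]$.

For example, the $K$-conjugates of an algebraic integer $\xi$ form a
transitive $\Gamma$-set. The powers $1,\xi,\ldots,\xi^{n-1}$ give a
presentation whose weight is polynomial in the size of $\xi$.

\subsubsection*{Previous complexity results}

The first theorem is a standard consequence of polynomial-time
factorization over number fields~\cite{aklenstra,landau85}: one adjoins
the numbers one at a time. See~\cite[Sections 2.9 and 3]{lenstra}.

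\begin{theorem}\label{thm-fields}
  Given $K$, algebraic numbers $\beta_1,\ldots,\beta_s$, and an integer
  $c$ in unary, one can decide in polynomial time whether
  $F=K(\beta_1,\ldots,\beta_s)$ has degree at most $c$ over $K$. If so,
  one can also find in polynomial time a primitive element of $F/K$
  that is an integer linear combination of the $\beta_i$, write any
  given element of $F$ as a polynomial in it, and list the
  $K$-embeddings of $F$ in $\Qbar$.
\end{theorem}

\begin{theorem}[Kannan--Lenstra--Lov\'asz \cite{kll}]\label{thm-kll}
  Suppose an algebraic integer has degree at most $c$ and all its
  conjugates have absolute value at most $e^w$. Its minimal polynomial
  can be found in time polynomial in $c$ and $w$ from an approximation
  with polynomially many bits.
\end{theorem}

\begin{theorem}[Landau--Miller \cite{lm}]\label{thm-lm}
  Given $K$ and $\alpha$, one can compute in polynomial time a chain of
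  fields $K=F_0\subset\cdots\subset F_s=K(\alpha)$ that cannot be
  refined. The normal closure of $K(\alpha)/K$ has solvable Galois
  group if and only if this holds for each $F_i/F_{i-1}$.
\end{theorem}

For a proof with $K$ as part of the input see~\cite[Section
3]{lenstra}. For the construction in terms of blocks see
also~\cite{ak}.

\begin{theorem}[P\'alfy \cite{palfy}, Wolf \cite{wolf}]\label{thm-pw}
  A solvable primitive permutation group of degree $m$ has order at
  most $m^4$.
\end{theorem}

\section{Preliminaries}

If a group $H$ preserves a finite set $\Delta$, we write $H^\Delta$ for
the permutation group it induces there. A \emph{block} of a transitive
$\Gamma$-set is a nonempty subset whose translates are pairwise equal
or disjoint. The translates of a block with stabilizer $B$ form a
transitive $\Gamma$-set, which we denote by $\Gamma/B$. The orbits of a
normal subgroup are blocks of equal size. In particular, a normal
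subgroup acts trivially on $\Gamma/B$ if and only if it is contained in
$B$. A transitive abelian permutation group is regular and equals its
own centralizer in the symmetric group. These facts are
in~\cite{wielandt}.

A subgroup $U$ is \emph{subnormal} in $G$ if there is a chain
$U=U_0\unlhd U_1\unlhd\cdots\unlhd U_s=G$. We use the following
elementary facts for finite groups $G$. They apply to open subgroups of
$\Gamma$ by passing to a finite quotient.

\begin{lemma}\label{lem-subnormal}
  Let $U$ and $V$ be subnormal in $G$, and let $M\unlhd G$.
  \begin{enumerate}
  \item $U\cap V$ and $UM$ are subnormal in $G$, and $U$ is subnormal
    in every subgroup containing it.
  \item If $U\neq G$, then $U$ is properly contained in its normalizer.
    If also $G$ is solvable, then $U$ lies in a normal subgroup of $G$
    of prime index.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For part 1, intersect a chain for $U$ with $V$ or with the given
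  subgroup, or multiply it by $M$. For part 2, consider the first and
  the last proper inclusion in the chain. \qed
\end{proof}

\begin{definition}
  A \emph{tower} is a transitive $\Gamma$-set $X$ such that the point
  stabilizers are subnormal in $\Gamma$, the group $\Gamma^X$ is
  solvable, and every prime dividing $|\Gamma^X|$ divides $D$.
\end{definition}

The last two conditions are inherited by $\Gamma/B$ whenever $B$
contains the kernel of the action on $X$. All sets that we derive from
a tower $X$ are of this kind, so for them only subnormality has to be
checked.

\begin{lemma}\label{lem-regular}
  Let $\Delta$ be a block of a transitive $\Gamma$-set $X$, with
  stabilizer $B$. Let $T\leq\Sym(\Delta)$ be a regular group normalized
  by $B^\Delta$. Let $t\in T$ and $u\in\Delta$.
  \begin{enumerate}
  \item If $g\in\Gamma$ maps $(u,u^t)$ to $(v,v')$ with $v\in\Delta$,
    then $g\in B$, and $t^g$ is the unique element of $T$ taking $v$ to
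    $v'$. Hence the orbits of $B$ on $T$ under conjugation can be read
    off from the orbits of $\Gamma$ on $X^2$.
  \item Suppose that $X$ is a tower, that $\Delta$ is an orbit of a
    normal subgroup $N$ of $\Gamma$, and that $T=N^\Delta$ is abelian.
    Then the centralizer $C_B(t)$ equals
    $(\Gamma_u\cap\Gamma_{u^t})N$, and it is subnormal in $\Gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $\Delta$ is a block, $g\in B$. The element $t^g\in T$ takes
  $u^g=v$ to $u^{tg}=v'$. This proves part 1. In part 2, $N$
  centralizes $t$ and is transitive on $\Delta$, so
  $C_B(t)=(C_B(t)\cap\Gamma_u)N$. By part 1, an element of $\Gamma_u$
  centralizes $t$ exactly when it fixes $u^t$. Now apply
  Lemma~\ref{lem-subnormal}. \qed
\end{proof}

The next theorem collects the operations on number fields that we need.
The weight bound in part 2 is important, since that operation will be
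iterated a logarithmic number of times.

\begin{theorem}[Proof in Appendix]\label{thm-ops}
  Given a presentation of weight at most $w$ of a transitive
  $\Gamma$-set $X$ with $n$ points, the following can be done in time
  polynomial in $n$, $w$ and the size of $K$.
  \begin{enumerate}
  \item Compute the orbits of $\Gamma$ on $X^4$, and hence on $X^2$.
  \item Given a block $\Lambda$ of $X$, or of an orbit of $\Gamma$ on
    $X^2$, list its translates and compute a presentation of weight at
    most $2w+2\ln n$ of the $\Gamma$-set that they form.
  \item Given a block containing $x$, with stabilizer $B$, list the
    blocks $x^{B'}$ for all normal subgroups $B'$ of prime index in $B$
    that contain $\Gamma_x$.
  \item Decide whether $K(x)\subseteq K(\mu_\infty)$.
  \end{enumerate}
\end{theorem}

\section{Computing the nesting depth}

The \emph{level} $\ell(X)$ of a transitive $\Gamma$-set $X$ is the
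least $j$ such that $N_j$ acts trivially on $X$. Equivalently, it is
the least $j$ with $K(x)\subseteq k_j$. Suppose $\ell(X)=d$ with
$1\leq d<\infty$, and let $\Sigma$ be an orbit of $N_{d-1}$. Then
$|\Sigma|\geq2$, and $(N_{d-1})^\Sigma$ is a regular abelian group of
exponent dividing $D$. We call the pair $(\Sigma,(N_{d-1})^\Sigma)$ a
\emph{witness} for $X$.

We first reduce to towers. The construction uses the normal closures of
the steps in the Landau--Miller chain, as in~\cite{lm,ak}.

\begin{lemma}\label{lem-reduce}
  There is a polynomial-time algorithm that, given $K$ and $\alpha$ of
  degree $n$ over $K$, either reports correctly that $\alpha$ lies in
  no $k_j$, or outputs a presentation of polynomial weight of a tower
  $X$ and a point $x\in X$ with the following properties:
  $|X|\leq n^4$, $\alpha\in K(x)$, and $\alpha\in k_j$ if and only if
  $\ell(X)\leq j$.
\end{lemma}
\begin{proof}
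  Let $L$ be the normal closure of $K(\alpha)/K$ and $G=\Gal(L/K)$.
  Compute the chain of Theorem~\ref{thm-lm}. Let $m_i=[F_i:F_{i-1}]$,
  and let $L_i$ be the normal closure of $F_i/F_{i-1}$. The group
  $\Gal(L_i/F_{i-1})$ is primitive of degree $m_i$. By
  Theorem~\ref{thm-fields} we can test whether its order is at most
  $m_i^4$, and if so compute it and test solvability. If a test fails,
  $G$ is not solvable, by Theorems~\ref{thm-lm} and~\ref{thm-pw}, and
  $\alpha$ lies in no $k_j$. Otherwise $G$ is solvable.

  Put $E_0=K$ and $E_i=E_{i-1}L_i$. As $F_{i-1}\subseteq E_{i-1}$, the
  extension $E_i/E_{i-1}$ is Galois of degree at most $m_i^4$. So
  $E=E_s$ has degree at most $n^4$ over $K$, and $\Gal(\Qbar/E)$ is
  subnormal in $\Gamma$. By Theorem~\ref{thm-fields} we can compute a
  primitive element $x$ of $E$, and we scale it to be an algebraic
  integer. Let $X$ be its set of $K$-conjugates. Since
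  $K(\alpha)\subseteq E\subseteq L$, the actions of $\Gamma$ on $X$ and
  on the conjugates of $\alpha$ have the same kernel. Thus
  $\alpha\in k_j$ if and only if $\ell(X)\leq j$.

  By Lemma~\ref{lem-subnormal}, $\Gamma_x$ is joined to $\Gamma$ by a
  chain in which each subgroup is normal of prime index in the next.
  Hence $G$ embeds in an iterated wreath product of cyclic groups whose
  orders have product $|X|$. So $|G|$ and $|X|$ have the same prime
  factors. If they all divide $D$, then $X$ is a tower. Otherwise we
  are in setting (II) and $\alpha$ lies in no $k_j$, because the degree
  of a finite subextension of $k_j/K$ has only prime factors dividing
  $D$. \qed
\end{proof}

\begin{lemma}\label{lem-step}
  Let $X$ be a tower with $|X|>1$. In polynomial time we can find a
  group $Z\leq\Sym(X)$ of prime order $p$ that commutes with $\Gamma$
  and whose set of orbits $Y$ is a tower with $|X|/p$ points. If
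  $d=\ell(Y)$, then $\ell(X)$ is $d$ or $d+1$. In the latter case, any
  orbit of $Z$, together with the action of $Z$ on it, is a witness for
  $X$. In particular, $\ell(X)\leq\log_2|X|$.
\end{lemma}
\begin{proof}
  Fix $x\in X$. Starting from $\Gamma$, descend repeatedly to a normal
  subgroup of prime index containing $\Gamma_x$, until $\Gamma_x$ is
  reached. This is possible by Lemma~\ref{lem-subnormal} and
  Theorem~\ref{thm-ops}(3). Let $H$ be the last subgroup before
  $\Gamma_x$. For $h\in H$, the map $x^g\mapsto x^{hg}$ is a well
  defined permutation of $X$ commuting with $\Gamma$. Its graph is the
  $\Gamma$-orbit of $(x,x^h)$. These maps form the group $Z$, and
  $Y=\Gamma/H$ is a tower.

  By induction on $|X|$, the level $d$ is finite. The group $N_d$
  preserves each $Z$-orbit and commutes with $Z$, so it acts on each
  $Z$-orbit through a subgroup of $Z$. As $p\mid D$, it follows that
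  $N_{d+1}$ acts trivially on $X$. If $N_d$ does not act trivially,
  then its orbits, which have equal size, are the $Z$-orbits. \qed
\end{proof}

It remains to choose between $d$ and $d+1$, and to find a witness in
the first case. For the next four lemmas we keep $X$, $Y$, $Z$ and $d$
as above, we assume $d\geq1$, and we use the following notation.
\begin{itemize}
\item $N=N_{d-1}$, and $(\Sigma,A)$ is a witness for $Y$. Thus
  $A=N^\Sigma$.
\item $B$ is the stabilizer of $\Sigma$ in $\Gamma$, and
  $q=|\Sigma|=|A|\geq2$.
\item $\pi:X\to Y$ is the quotient map, $S=\pi^{-1}(\Sigma)$, and
  $x\in S$. We identify $Z$ with its restriction to $S$.
\end{itemize}
The set $S$ is a block of size $pq$ with stabilizer $B$. We have
$B=\Gamma_yN$ for each $y\in\Sigma$, so $B$ is subnormal in $\Gamma$.
The normal subgroup $N_d$ acts trivially on $X$ exactly when it acts
trivially on $S$. Hence
\begin{equation}\label{eq-level}
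  \ell(X)=d\quad\Longleftrightarrow\quad
  N^S\text{ is abelian of exponent dividing }D.
\end{equation}

\begin{lemma}\label{lem-central}
  Let $A'$ be a proper subgroup of $A$ normalized by $B$. Then there is
  an $a\in A\setminus A'$ all of whose $B$-conjugates lie in $aA'$. The
  subgroup $\langle A',a\rangle$ is again normalized by $B$.
\end{lemma}
\begin{proof}
  Let $M\unlhd B$ be the preimage of $A'$ in $N$, and put
  $H=\Gamma_yM$ for some $y\in\Sigma$. As $A$ is regular,
  $\Gamma_y\cap N\leq M$, so $H\cap N=M$. Thus $H$ is a proper
  subnormal subgroup of $B=HN$. Its normalizer in $B$ is larger than
  $H$, and so contains some $\sigma\in N\setminus M$. For $h\in H$ we
  have $\sigma^{-1}\sigma^h\in H\cap N=M$. So the image $a$ of $\sigma$
  in $A$ satisfies $a^h\in aA'$. Since $N$ centralizes $A$, the same
  holds for all $h\in B$. The last claim follows. \qed
\end{proof}

Call a group $T\leq\Sym(S)$ a \emph{lift} of a subgroup $A'\leq A$ if
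$T$ is abelian, contains $Z$, commutes with $N^S$, and induces $A'$ on
$\Sigma$. For example, $Z$ is a lift of the trivial subgroup.

Suppose that $A'$ and $a$ are as in Lemma~\ref{lem-central} and that
$T$ is a lift of $A'$. Put $C=C_B(a)$, which contains $N$. A
\emph{candidate} is a permutation $t$ of $S$ such that
\begin{enumerate}
\item[(a)] $t$ commutes with $T$ and induces $a$ on $\Sigma$, and
\item[(b)] $t^g\in tZ$ for all $g\in C$.
\end{enumerate}
A candidate is \emph{good} if it commutes with $N^S$. Both properties
depend only on the coset $tZ$. If $t$ is good, then
$\langle T,t\rangle$ is a lift of $\langle A',a\rangle$.

\begin{lemma}\label{lem-candidates}
  The candidates form at most $[A:A']$ cosets of $Z$, and they can be
  listed in polynomial time. If $N^S$ is abelian, then there is a good
  candidate.
\end{lemma}
\begin{proof}
  Identify $Z$ with $\F_p$ and write its action additively. Then
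  $u-v\in\F_p$ is defined whenever $u$ and $v$ lie in the same fibre of
  $\pi$.

  Let $t$ and $t'$ be candidates. The permutation $s=t^{-1}t'$ is
  trivial on $\Sigma$ and commutes with $Z$. So it has the form
  $u\mapsto u+\psi(\pi u)$ for a function $\psi:\Sigma\to\F_p$. Since
  $s$ commutes with $T$, the function $\psi$ is invariant under $A'$.
  By (b), $s^g\in sZ$ for all $g\in N$. Hence, for each $c\in A$, the
  difference $\eta(c)=\psi(y^c)-\psi(y)$ does not depend on $y$. It
  follows that $\eta\in\Hom(A/A',\F_p)$. As $A$ is transitive, $\eta$
  determines $\psi$ up to a constant. So, for fixed $t$, it determines
  $t'Z$. This gives the bound.

  To list the candidates, choose any permutation $t_0$ of $S$ that
  commutes with $Z$ and induces $a$. Every other such permutation has
  the form $u^t=u^{t_0}+\varphi(\pi u)$ with
  $\varphi\in\F_p^{\Sigma}$. Commutation of $t$ with generators of $T$
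  is a system of inhomogeneous linear equations in $\varphi$. Condition
  (b) says that, for each $g\in C$, the quantity
  \[
  u^{tg}-u^{gt}=(u^{t_0g}-u^{gt_0})+\varphi(\pi u)-\varphi(\pi(u^g))
  \]
  is independent of $u\in S$. Equating its values at $u$ and $u'$ gives
  a linear equation that depends on $g$ only through the image of the
  tuple $(u,u',u^{t_0},u'^{\,t_0})$. By Lemma~\ref{lem-regular}(1),
  applied to $Y$, an element $g\in\Gamma$ lies in $C$ if and only if
  $u^g\in S$ and $\pi(u^{t_0g})=\pi(u^g)^a$. This too depends only on
  that image. So all the equations can be written down from the orbits
  of $\Gamma$ on $X^4$. The system has at most $p[A:A']\leq|X|$
  solutions, and we list them by Gaussian elimination.

  Finally, suppose that $N^S$ is abelian. Then $P=N^SZ$ is abelian and
  transitive on $S$, so it is regular and self-centralizing. It is
  normalized by $B$, and it maps onto $A$ with kernel $Z$. The group
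  $T$ centralizes $P$, so $T\leq P$. Let $t\in P$ be a preimage of $a$.
  Then $t$ commutes with $T$ and with $N^S$. For $g\in C$, the element
  $t^g\in P$ is also a preimage of $a$, so $t^g\in tZ$. Thus $t$ is a
  good candidate. \qed
\end{proof}

The next lemma is the other half of the balance described in the
introduction.

\begin{lemma}\label{lem-test}
  For each candidate $t$ there is a tower $X_t$ with
  $|X_t|\leq|X|/[A:A']$ such that $t$ is good if and only if
  $\ell(X_t)\leq d-1$. It is the set of translates of a block of an
  orbit of $\Gamma$ on $X^2$, and this block can be found in polynomial
  time.
\end{lemma}
\begin{proof}
  Define $\lambda:C\to Z$ by $t^g=t\lambda(g)$. As $Z$ commutes with
  $\Gamma$, this is a homomorphism. Let $C_t$ be its kernel, and put
  $X_t=\Gamma/C_t$. The group $C$ is subnormal in $\Gamma$, by
  Lemma~\ref{lem-regular}(2) applied to $Y$. Hence so is $C_t$, and
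  $X_t$ is a tower. The candidate is good exactly when $N\leq C_t$,
  that is, when $N$ acts trivially on $X_t$.

  The element $a$ has at most $|A'|$ conjugates under $B$. Therefore
  \[
  |X_t|=[\Gamma:B]\,[B:C]\,[C:C_t]
  \leq\frac{|Y|}{|A|}\cdot|A'|\cdot p=\frac{|X|}{[A:A']}.
  \]

  Let $O$ be the $\Gamma$-orbit of $(x,x^t)$, and let
  $\Lambda=O\cap\{(u,u^t):u\in S\}$. Clearly $C_t$ preserves $\Lambda$.
  Conversely, suppose that $g\in\Gamma$ maps $(v,v^t)\in\Lambda$ to
  $(u,u^t)\in\Lambda$. Then $g\in C$ by Lemma~\ref{lem-regular}(1).
  Both $t$ and $t^g=t\lambda(g)$ take $u$ to $u^t$, so $\lambda(g)=1$.
  Hence $\Lambda$ is a block of $O$ with stabilizer $C_t$. \qed
\end{proof}

Once the whole of $A$ has been lifted, we can determine $N^S$.

\begin{lemma}\label{lem-complement}
  Let $T$ be a lift of $A$. Then $N^S$ is abelian, and it is either $T$
  or a complement to $Z$ in $T$ normalized by $B$. There are at most
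  $q$ such complements, and they can be listed in polynomial time. For
  each such complement $R$, the set $x^R$ is a block whose translates
  form a tower $X_R$ with $|X|/q$ points. Moreover, $N^S=R$ if and only
  if $\ell(X_R)\leq d-1$.
\end{lemma}
\begin{proof}
  The abelian group $T$ is transitive on $S$, so it is regular of order
  $pq$ and self-centralizing. Thus $N^S\leq T$, and the map $T\to A$
  has kernel $Z$. As $N^S$ maps onto $A$, we get $T=N^SZ$. This proves
  the first claim and shows that $B$ normalizes $T$.

  The complements to $Z$ are the kernels of the homomorphisms $T\to Z$
  that are the identity on $Z$. There are at most $|\Hom(A,Z)|\leq q$
  of them, and they are found by linear algebra over $\F_p$.
  Lemma~\ref{lem-regular}(1) tells us which are normalized by $B$.

  Let $R$ be one of these. Its $p$ orbits on $S$ are permuted by $B$,
  so they are blocks, and they are permuted regularly by $Z$. Since $B$
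  is transitive on them and commutes with $Z$, it induces the same
  cyclic group as $Z$ does. Hence the stabilizer of $x^R$ is normal of
  index $p$ in $B$, and $X_R$ is a tower with $|X|/q$ points. Finally,
  $N$ acts trivially on $X_R$ exactly when it preserves $x^R$. As $T$
  is regular, this means $N^S\leq R$, and then $N^S=R$ because
  $|N^S|\geq q$. \qed
\end{proof}

\subsection{The level algorithm}

Algorithm~\ref{algo-level} puts these steps together. The instruction
\emph{raise} ends the current call and returns the level $d+1$,
together with the witness given by Lemma~\ref{lem-step}.

\begin{algorithm}[ht]
  \caption{$\Level(X)$}\label{algo-level}
  \KwIn{A presentation of a tower $X$}
  \KwOut{$\ell(X)$, and a witness for $X$ if $\ell(X)\geq1$}
  \lIf{$|X|=1$}{\Return $0$}
  Compute $Z$ and $Y$ as in Lemma~\ref{lem-step}\;
  Call $\Level(Y)$ to get $d=\ell(Y)$ and, if $d\geq1$, a witness
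  $(\Sigma,A)$\;
  \If{$d=0$}{
    \leIf{$K(x)\subseteq k$ for a point $x\in X$}{\Return $0$}{raise}
  }
  $A':=\{1\}$ and $T:=Z$\;
  \While{$A'\neq A$}{
    Choose $a$ as in Lemma~\ref{lem-central}\;
    For one $t$ from each coset of candidates, call $\Level(X_t)$\;
    \lIf{no $t$ has $\ell(X_t)\leq d-1$}{raise}
    Choose such a $t$, and set $T:=\langle T,t\rangle$ and
    $A':=\langle A',a\rangle$\;
  }
  $M:=T$\;
  \For{each complement $R$ to $Z$ in $T$ normalized by $B$}{
    Call $\Level(X_R)$, and set $M:=R$ if $\ell(X_R)\leq d-1$\;
  }
  \lIf{the exponent of $M$ does not divide $D$}{raise}
  \Return $d$ and the witness given by the action of $M$ on $x^M$\;
\end{algorithm}

We first bound the running time.

\begin{proposition}\label{prop-time}
  On a presentation of weight at most $w$ of a tower with $n$ points,
  Algorithm~\ref{algo-level} makes at most $n^3$ calls in all. It runs
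  in time polynomial in $n$, $w$ and the size of $K$.
\end{proposition}
\begin{proof}
  Consider the calls made directly by a call on $n\geq2$ points. There
  is one on $Y$, which has at most $n/2$ points. A pass through the
  while loop with $[A:A']=q'$ makes at most $q'$ calls, each on at most
  $n/q'$ points, by Lemmas~\ref{lem-candidates} and~\ref{lem-test}. The
  successive values of $q'$ are at least $2$, and each is at least
  twice the next. The for loop makes at most $q$ calls on $n/q$ points.
  So the cubes of the sizes of all these towers sum to at most
  \[
  n^3\Bigl(\frac18+\sum_{i\geq1}\frac1{4^i}+\frac14\Bigr)
  =\frac{17}{24}\,n^3\leq n^3-1 .
  \]
  By induction there are at most $n^3$ calls, counting the first.

  Each recursive call at least halves the number of points, so the
  recursion has depth at most $\log_2n$. Each new tower is obtained
  from its parent by one application of Theorem~\ref{thm-ops}(2). Hence
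  a tower at depth $i$ has weight at most
  $2^i(w+2\ln n)\leq n(w+2\ln n)$. Apart from its recursive calls, each
  call takes polynomial time. Indeed, $a$ is found by
  Lemma~\ref{lem-regular}(1), the test $K(x)\subseteq k$ is
  Theorem~\ref{thm-ops}(4) in setting (I) and fails in the other
  settings, and the remaining steps are covered by the lemmas above.
  \qed
\end{proof}

Correctness follows by induction on $|X|$. The case $d=0$ is settled by
Lemma~\ref{lem-step}, so let $d\geq1$. Throughout the while loop, $A'$
is normalized by $B$ and $T$ is a lift of $A'$. If the loop raises,
there is no good candidate, by Lemma~\ref{lem-test}. Then $N^S$ is not
abelian, by Lemma~\ref{lem-candidates}, and $\ell(X)=d+1$
by~\eqref{eq-level}. If the loop finishes, Lemma~\ref{lem-complement}
shows that $N^S$ is abelian and that the for loop ends with $M=N^S$.
The last two lines are then correct by~\eqref{eq-level}. We have proved
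the following.

\begin{theorem}\label{thm-level}
  The level of a tower, and a witness when the level is positive, can
  be computed in time polynomial in the number of points, the weight of
  the presentation and the size of $K$.
\end{theorem}

\begin{theorem}\label{thm-dl}
  There is a deterministic polynomial-time algorithm that, given a
  number field $K$ and a nonzero polynomial $f$ over $K$, computes the
  derived length of the Galois group of $f$ or reports that this group
  is not solvable.
\end{theorem}
\begin{proof}
  The derived length is the largest of the derived lengths for the
  irreducible factors of $f$. For a root of each factor, apply
  Lemma~\ref{lem-reduce} and Theorem~\ref{thm-level} in setting (III),
  and use Proposition~\ref{prop-kummer}. \qed
\end{proof}

\begin{corollary}\label{cor-orbits}
  In settings (I) and (III), given $j$ and a number $\alpha$ that is
  expressible by radicals, the field $K(\alpha)\cap k_j$ can be
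  computed in polynomial time. Hence so can the orbits of each term of
  the derived series of a solvable Galois group on the roots.
\end{corollary}
\begin{proof}
  Take $X$ and $x$ from Lemma~\ref{lem-reduce}. We maintain a subnormal
  subgroup $B\geq\Gamma_xN_j$, represented by the block $x^B$, starting
  from $B=\Gamma$. List the normal subgroups $B'\geq\Gamma_x$ of prime
  index in $B$ by Theorem~\ref{thm-ops}(3). Each $\Gamma/B'$ is a
  tower. If one of them has level at most $j$, replace $B$ by $B'$ and
  repeat. When none has, $B=\Gamma_xN_j$ by Lemma~\ref{lem-subnormal}.
  The fixed field of $B$ is then $K(x)\cap k_j$, and we intersect it
  with $K(\alpha)$ by linear algebra. As $k_j/K$ is Galois, the
  $N_j$-orbit of $\alpha$ is its set of conjugates over
  $K(\alpha)\cap k_j$. \qed
\end{proof}

\section{Constructing an expression of minimum depth}

We now turn witnesses into radicals by means of Lagrange resolvents.
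The point to be checked is that the radicands lie in few fields, all of
small degree. To ensure this we compute the entries of a presentation
at all points of a tower together.

\begin{lemma}\label{lem-express}
  Given a presentation of a tower $X$ with $n$ points and weight at
  most $w$, we can construct, in time polynomial in $n$, $w$ and the
  size of $K$, an expression of depth at most $\ell(X)$ that has all
  entries of the presentation among its values. Its root gates have
  index dividing $D$. Its constants are elements of $k$, together with
  roots of unity of order at most $n$ in setting (III).
\end{lemma}
\begin{proof}
  Compute $d=\ell(X)$ by Theorem~\ref{thm-level}. If $d=0$, the entries
  lie in $k$ and we take them as constants. Otherwise let
  $N=N_{d-1}$, let $(\Sigma,A)$ be the witness for $X$, and let $B$ be
  the stabilizer of $\Sigma$.

  \smallskip\noindent\emph{The next generation of towers.} For $a\in A$
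  let $\Lambda_a=\{(u,u^a):u\in\Sigma\}$ be the graph of $a$. It is a
  single $N$-orbit on $X^2$. By Lemma~\ref{lem-regular} it is a block
  of the $\Gamma$-orbit containing it, and its stabilizer $C_B(a)$ is
  subnormal and contains $N$. So its translates form a tower of level
  at most $d-1$.

  Let $X^*$ be the union of these towers. Its points are the graphs of
  the elements of $N^{\Sigma'}$, where $\Sigma'$ runs over the
  $N$-orbits on $X$. Thus $|X^*|=n$, and by listing $X^*$ we learn all
  the groups $N^{\Sigma'}$. Compute a presentation of each orbit of
  $X^*$ by Theorem~\ref{thm-ops}(2), and extend its functions by zero
  to the other orbits. This gives equivariant functions
  $\beta_1,\ldots,\beta_n$ on $X^*$ whose matrix is invertible. By
  recursion we obtain an expression of depth at most $d-1$ for all the
  numbers $\beta_j(v)$, $v\in X^*$.

  \smallskip\noindent\emph{One more layer of radicals.} We describe the
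  construction for $\Sigma$; it is the same for every $N$-orbit. Let
  $m\leq n$ be the exponent of $A$, and let $\zeta$ be a primitive
  $m$th root of unity. Then $m\mid D$, and $\zeta$ is an allowed
  constant. Fix $x\in\Sigma$ and a function $b$ of the presentation of
  $X$. For each character $\chi:A\to\langle\zeta\rangle$ put
  \[
  \theta_\chi=\sum_{a\in A}\chi(a)^{-1}b(x^a),
  \qquad\text{so that}\qquad
  b(x^a)=\frac1{|A|}\sum_\chi\chi(a)\,\theta_\chi .
  \]
  It suffices to express each $\theta_\chi^m$ in depth at most $d-1$.

  Define $\varepsilon:X^*\to\{0,\ldots,m\}$ as follows. For $a\in A$
  let $\varepsilon(\Lambda_a)\in\{1,\ldots,m\}$ satisfy
  $\chi(a)=\zeta^{\varepsilon(\Lambda_a)}$. At all other points let
  $\varepsilon$ be zero. The stabilizer $P$ of $\varepsilon$ in
  $\Gamma$ consists of the $g\in B$ with $\chi(a^g)=\chi(a)$ for all
  $a\in A$. Therefore $[\Gamma:P]\leq[\Gamma:B]\,|A|=n$. Put
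  \[
  \gamma_j=\sum_{v\in X^*}\varepsilon(v)\beta_j(v)
  \qquad(1\leq j\leq n).
  \]
  For $g\in\Gamma$ we have
  $\gamma_j^g=\sum_v\varepsilon(v^{g^{-1}})\beta_j(v)$. As the matrix
  $(\beta_j(v))$ is invertible, $g$ fixes every $\gamma_j$ if and only
  if $g\in P$. So $F=K(\gamma_1,\ldots,\gamma_n,\zeta)$ has degree at
  most $nm$ over $K$.

  Let $g\in\Gamma$ fix $F$. Then $g\in P$, and $x^g=x^c$ for some
  $c\in A$. Since $x^{ag}=x^{c\,a^g}$, we get
  \[
  \theta_\chi^{\,g}=\sum_{a\in A}\chi(a)^{-1}b(x^{c\,a^g})
  =\chi(c)\,\theta_\chi .
  \]
  Hence $\theta_\chi^m\in F$.

  The numbers $\gamma_j$ and $\theta_\chi$ are algebraic integers of
  degree at most $n^3$ over $K$. The defining sums bound their
  conjugates and allow us to approximate them. So
  Theorem~\ref{thm-kll} gives their minimal polynomials in polynomial
  time. By Theorem~\ref{thm-fields} we then write $\theta_\chi^m$ as a
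  polynomial over $K$ in an integer linear combination of
  $\gamma_1,\ldots,\gamma_n,\zeta$. This is an expression of depth at
  most $d-1$. One root gate of index $m$ now gives $\theta_\chi$.

  \smallskip\noindent\emph{Running time.} There are at most
  $d\leq\log_2n$ generations after the first, by Lemma~\ref{lem-step}.
  The towers of one generation have at most $n$ points in total. As in
  Proposition~\ref{prop-time}, all weights are at most $n(w+2\ln n)$.
  Each tower takes polynomial time, so the whole construction does too.
  \qed
\end{proof}

\begin{theorem}\label{thm-denest}
  There are deterministic polynomial-time algorithms for the following
  problems.
  \begin{enumerate}
  \item Given a number field $K$ and an algebraic number $\alpha$,
    decide whether $\alpha$ has an expression by radicals over
    $K(\mu_\infty)$, and if so find one of minimum depth.
  \item Given $K$, $\alpha$ and an integer $D\geq2$ such that $K$
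    contains a primitive $D$th root of unity, decide whether $\alpha$
    has an expression over $K$ with root gates of index dividing $D$,
    and if so find one of minimum depth.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Work in setting (I) or (II), respectively, and apply
  Lemma~\ref{lem-reduce}. If it reports that $\alpha$ lies in no $k_j$,
  there is no expression, by Proposition~\ref{prop-kummer}. Otherwise
  the same proposition shows that the minimum depth is $\ell(X)$. Write
  $\alpha\in K(x)$ as a $K$-linear combination of the basis
  $b_1(x),\ldots,b_{|X|}(x)$ and apply Lemma~\ref{lem-express}. \qed
\end{proof}

In part 2 an $m$th root with $m\mid D$ is a power of a $D$th root, so
the expression can be written with $D$th roots alone at the same depth.

Landau~\cite{landau92} also gives, in exponential time, a denesting
within one of optimal when the base field lacks roots of unity. Setting
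(III) gives a polynomial-time result of this kind.

\begin{theorem}\label{thm-explicit}
  Let $\alpha$ have degree $n$ over $K$ and minimum depth $d<\infty$
  over $K(\mu_\infty)$. In deterministic polynomial time one can find
  an expression for $\alpha$ of depth at most $d+1$ whose constants are
  elements of $K$ and roots of unity of order at most $n^4$.
\end{theorem}
\begin{proof}
  The extension $K(\mu_\infty)/K$ is abelian. So the group $N_1$ of
  setting (III) is contained in the group $N_0$ of setting (I). By
  induction, $N_{d+1}$ of setting (III) is contained in $N_d$ of
  setting (I), and hence fixes $\alpha$. Now apply
  Lemmas~\ref{lem-reduce} and~\ref{lem-express} in setting (III). \qed
\end{proof}

\appendix

\section{Appendix: Proof of Theorem~\ref{thm-ops}}

Let $b_1,\ldots,b_n$ be the given presentation of $X$.

\medskip\noindent\emph{Part 1.} For a tuple $(x_1,\ldots,x_4)$, the
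numbers $b_i(x_j)$ generate a field of degree at most $n^4$ over $K$.
List its $K$-embeddings by Theorem~\ref{thm-fields}. They are the
restrictions of the elements of $\Gamma$. Each of them maps the four
columns $(b_i(x_j))_i$ to columns of the matrix. Distinct points have
distinct columns, so we obtain the orbit of the tuple.

\medskip\noindent\emph{Part 2.} The set $X$ is isomorphic to the
diagonal of $X^2$, so we may assume that $\Lambda$ is a block of an
orbit $O\subseteq X^2$. Two elements $o,o'\in O$ lie in the same
translate of $\Lambda$ exactly when the $\Gamma$-orbit of $(o,o')$
meets $\Lambda\times\Lambda$. So part 1 gives the set $W$ of
translates. For $\Lambda'\in W$ put
\[
c_{ij}(\Lambda')=\sum_{(u,v)\in\Lambda'}b_i(u)\,b_j(v).
\]
These functions are equivariant, and their values are algebraic
integers of degree at most $n^2$ over $K$. All conjugates of the values
have absolute value at most $n^2e^{2w}$. So the values can be computed
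by Theorem~\ref{thm-kll}.

The Kronecker square of an invertible matrix is invertible. Hence the
functions $b_i(u)b_j(v)$ span all $\Qbar$-valued functions on $X^2$,
and the $c_{ij}$ span all $\Qbar$-valued functions on $W$. A $K$-linear
relation among the $c_{ij}(\Lambda)$ holds at every point of $W$, by
equivariance. It follows that the $c_{ij}(\Lambda)$ span a $K$-space of
dimension at least $|W|$, which must be the whole field $K(\Lambda)$.
Select a $K$-basis from among them by Theorem~\ref{thm-fields} and
linear algebra. The corresponding functions form a presentation of $W$
of weight at most $2w+2\ln n$.

\medskip\noindent\emph{Part 3.} Let $\Delta$ be the block. The normal
closure $B^*$ of $\Gamma_x$ in $B$ is generated by the groups
$\Gamma_u$ with $u\in\Delta$. Two points $v,v'$ lie in the same
$\Gamma_u$-orbit exactly when $(u,v)$ and $(u,v')$ lie in the same
$\Gamma$-orbit. So part 1 and a transitive closure give the orbits of
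$B^*$ on $\Delta$.

As $\Gamma_x\leq B^*$, the group $B/B^*$ permutes these orbits
regularly. The element that takes an orbit $\Delta_0$ to $\Delta_1$
takes $\Delta_2$ to $\Delta_3$ if and only if some $\Gamma$-orbit meets
both $\Delta_0\times\Delta_2$ and $\Delta_1\times\Delta_3$. Thus we
know $B/B^*$ as an explicit permutation group of order at most $n$.
Every normal subgroup of $B$ containing $\Gamma_x$ contains $B^*$. So
the required subgroups, and their blocks, can be read off from the
abelianization of $B/B^*$. The commutator subgroup of $B/B^*$ likewise
gives the block whose stabilizer is $\Gamma_x[B,B]$.

\medskip\noindent\emph{Part 4.} Let $E=K(x)$, and let $F$ be the
largest subfield of $E$ that is abelian over $\Q$. To compute $F$,
replace $K$ by $\Q$ and $X$ by the set of conjugates of an integral
primitive element of $E/\Q$. Apply the last sentence of part 3 to the
whole of this set, and then apply part 2 to the resulting block.

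We claim that $E\subseteq K(\mu_\infty)$ if and only if $E=KF$, which
we can test by Theorem~\ref{thm-fields}. If $E=KF$, the inclusion
follows from the Kronecker--Weber theorem. Conversely, restriction
identifies $\Gal(K(\mu_\infty)/K)$ with a subgroup of
$\Gal(\Q(\mu_\infty)/\Q)$. So every field $E$ between $K$ and
$K(\mu_\infty)$ has the form $KF'$ with $F'\subseteq\Q(\mu_\infty)$.
Then $F'\subseteq F$, and hence $E=KF$. \qed

\end{document}
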